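# Gradient continuity for degenerate diffusion equations: a short proof with no Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Pellegrino, Pimentel and Teixeira proved that viscosity solutions of $\sigma(|Du|)F(D^2u)=f$ are $C^1$, with a uniform modulus of continuity for the gradient, when $F$ is uniformly elliptic, $f$ is bounded and $\sigma^{-1}$ satisfies the Dini condition. We give a short proof, based on a Lipschitz estimate and a single blow-up, with no iteration. It applies to every positive nondecreasing $\sigma$, so the Dini condition is unnecessary.

## 1. Introduction

Fix $0<\lambda\le\Lambda$. We call a function $F$ on symmetric $d\times d$ matrices *elliptic* if $F(0)=0$ and

$$\lambda\|A\|\le F(M+A)-F(M)\le\Lambda\|A\|\qquad\text{for all } M \text{ and all } A\ge0,$$

where $\|\cdot\|$ is the operator norm. We consider the equation

$$\sigma(|Du|)\,F(D^2u)=f\qquad\text{in }B_1\subset\mathbb R^d. \tag{1}$$

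**Theorem 1.** *Let $\sigma:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\sigma(t)>0$ for $t>0$, and let $F$ be elliptic. Let $u\in C(B_1)$ be a viscosity solution of (1), with $|u|\le N$ and $|f|\le K$. Then $u\in C^1(B_1)$, and*

$$|Du(x)-Du(y)|\le\omega(|x-y|)\qquad\text{for all }x,y\in B_{1/4},$$

*where the modulus of continuity $\omega$ depends only on $d,\lambda,\Lambda,\sigma,N$ and $K$.*

### Previous results

For $\sigma(t)=t^\gamma$, Imbert and Silvestre [IS13] proved $C^{1,\alpha}$ regularity, and Araújo, Ricarte and Teixeira [ART] found the optimal exponent. Andrade, Pellegrino, Pimentel and Teixeira [APPT, Theorem 1] proved Theorem 1 under the additional hypothesis that $\sigma$ is a modulus of continuity whose inverse satisfies

$$\int_0^\tau\frac{\sigma^{-1}(s)}{s}\,ds<\infty\qquad\text{for some }\tau>0. \tag{2}$$

Their proof has five parts:

1. A Hölder estimate, which uses the theory of equations holding only where the gradient is large [IS16].
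2. An approximation lemma for "non-collapsing" families of degeneracy laws.
3. A lemma on dividing a summable sequence by a null sequence.
4. A recursive "shoring-up" algorithm that keeps the rescaled laws non-collapsing.
5. An iteration producing affine approximations of $u$, whose slopes converge by (2).

The theorem has since been extended to free transmission problems [PS], to double-phase laws [AN], up to the boundary [WJ], and to equations with Hamiltonian terms [HMZ]. All these extensions keep a Dini hypothesis. The proofs in [AN] and in the 2026 papers [WJ, HMZ] follow the same shoring-up scheme. I know of no earlier proof that avoids this scheme or hypothesis (2).

### What is new

The earlier proofs measure the distance from $u$ to an affine function in the supremum norm. The slopes are then compared on consecutive scales, and the errors must be summed. We measure the distance in the *Lipschitz seminorm*. If $u-p\cdot x$ has a small Lipschitz constant on a ball, the same holds on every smaller ball, so there is nothing to sum.

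Blow-ups of $u$ converge uniformly to affine functions. A Lipschitz estimate that is unaffected by subtracting affine functions turns this into convergence in the Lipschitz seminorm, which gives $C^1$ regularity. This removes parts 3–5 above, the non-collapsing families, the use of [IS16], and hypothesis (2).

**Sections 2–4 contain the complete proof of Theorem 1.** They quote two textbook facts: the theorem on sums, and the Liouville theorem for $F(D^2v)=0$. The last two sections are optional. Section 5 derives the Liouville theorem from our Lipschitz estimate, so that Theorem 1 needs no Krylov–Safonov theory at all. Section 6 gives an explicit modulus $\omega$, which is optimal for strongly degenerate laws.

The ingredients have known sources. Lemma 2 uses the method of Ishii and Lions [IL], which was applied to degenerate equations in [IS13, BD]. Lemma 3 is a streamlined form of the cancellation argument of [IS13]. Regularity by blow-up and a Liouville theorem is a classical strategy; see [Si]. The principle that flatness controls the gradient appears in Savin's small perturbation theorem [Sa], and Colombo and Figalli [CF] used it for very degenerate variational problems. No result of these papers is assumed below.

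## 2. Preliminaries

We write $\operatorname{Lip}(v;U)$ for the Lipschitz constant of $v$ on $U$. Viscosity solutions are understood as in [CC]. Thus, if $\varphi\in C^2$ and $u-\varphi$ has a local maximum (resp. minimum) at $x$, then $\sigma(|D\varphi|)F(D^2\varphi)\ge f$ (resp. $\le f$) at $x$.

Elliptic operators are $\Lambda$-Lipschitz. If $F$ is elliptic, so are $-F(-M)$ and $F(tM)/t$ for $t>0$. Splitting $X-Y$ into its positive and negative parts shows that, for $a,b\ge0$ and a unit vector $e$,

$$X-Y\le aI,\quad (X-Y)e\cdot e\le-b\quad\Longrightarrow\quad F(X)-F(Y)\le\Lambda a-\lambda b. \tag{3}$$

### Two standard facts

For continuous $v$, the set $\bar J^{2,+}v(x)$ consists of all limits of pairs $(D\varphi_j(x_j),D^2\varphi_j(x_j))$, where $x_j\to x$, $\varphi_j\in C^2$, and $v-\varphi_j$ has a local maximum at $x_j$. The set $\bar J^{2,-}v(x)$ is defined in the same way with minima.

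**Theorem on sums** [CIL, Theorem 3.2]. *Let $v,w$ be continuous. Suppose that $v(x)-w(y)-\Psi(x,y)$ has a local maximum at $(\bar x,\bar y)$, and that $\Psi$ is $C^2$ near this point. For each $\eta>0$ there are symmetric matrices $X,Y$ with*

$$(D_x\Psi,X)\in\bar J^{2,+}v(\bar x),\qquad(-D_y\Psi,Y)\in\bar J^{2,-}w(\bar y),\qquad\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi+\eta I,$$

*where the derivatives of $\Psi$ are taken at $(\bar x,\bar y)$.*

**Liouville theorem.** *If $G$ is elliptic, every globally Lipschitz viscosity solution of $G(D^2v)=0$ in $\mathbb R^d$ is affine.*

Indeed, solutions in $B_1$ satisfy the classical estimate [CC, Corollary 5.7]

$$\|v\|_{C^{1,\alpha_0}(B_{1/2})}\le C_0\sup_{B_1}|v|, \tag{4}$$

with $\alpha_0\in(0,1)$ and $C_0$ depending only on $d,\lambda,\Lambda$. Apply it to $v(Rx)/R$ and let $R\to\infty$. Section 5 gives a proof that does not use (4).

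### Approximate solutions

**Definition.** Let $\varepsilon>0$. A continuous function $v$ on an open set is an *$\varepsilon$-solution* if there are an elliptic $G$ and a vector $\xi\in\mathbb R^d$ such that

$$|G(D^2v)|\le\varepsilon\qquad\text{where }|Dv-\xi|>\varepsilon.$$

Precisely: if $\varphi\in C^2$, $v-\varphi$ has a local maximum (resp. minimum) at $x$, and $|D\varphi(x)-\xi|>\varepsilon$, then $G(D^2\varphi(x))\ge-\varepsilon$ (resp. $\le\varepsilon$).

The condition on the gradient is open, so these inequalities extend to $\bar J^{2,+}$ and $\bar J^{2,-}$ respectively. If $v$ is an $\varepsilon$-solution, then:

- **(a)** $v-\ell$ is an $\varepsilon$-solution for every affine $\ell$. Use the vector $\xi-D\ell$.
- **(b)** $v/t$ is an $(\varepsilon/t)$-solution for $t>0$. Use $G(tM)/t$ and $\xi/t$.
- **(c)** $v(x_0+rx)/r$ is an $\varepsilon$-solution for $0<r\le1$. Use $rG(M/r)$.

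Let $u$ be as in Theorem 1. Then $u(x_0+rx)/r$ solves (1) with the same $\sigma$, the operator $rF(M/r)$, and a right-hand side bounded by $Kr$. Since $\sigma$ is nondecreasing, taking $\xi=0$ shows that

$$\frac{u(x_0+rx)}{r}\ \text{ is an $\varepsilon$-solution whenever }\ Kr\le\varepsilon\,\sigma(\varepsilon). \tag{5}$$

This is the only way in which $\sigma$ enters the proof.

## 3. Two lemmas

**Lemma 2.** *There is $C_1=C_1(\lambda,\Lambda)$ such that every bounded $\varepsilon$-solution $v$ in $B_1$ satisfies*

$$\operatorname{Lip}(v;B_{1/2})\le C_1\Big(\sup_{B_1}|v|+\varepsilon\Big).$$

*Proof.* By (b), we may assume that $|v|\le1$ and that $v$ is a $1$-solution, with operator $G$ and vector $\xi$. Put $L_0=(34\Lambda+2)/\lambda>34$. The intervals $[L/2-9,\,L+9]$ for $L=L_0$ and $L=4L_0$ are disjoint. So we can fix $L\in\{L_0,4L_0\}$ with

$$|\xi|\notin[L/2-9,\;L+9]. \tag{6}$$

Let $\psi(t)=t-t^2/4$. On $[0,1]$ we have $\psi\ge0$, $\frac12\le\psi'\le1$ and $\psi''=-\frac12$. Fix $z\in B_{1/2}$. We claim that for all $x,y\in\overline{B_{1/2}(z)}$,

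$$v(x)-v(y)\le\Psi(x,y):=L\psi(|x-y|)+8|x-z|^2+8|y-z|^2.$$

Taking $y=z$ then gives $v(x)-v(z)\le(L+4)|x-z|$ whenever $|x-z|\le\frac12$. Since $z$ is arbitrary and $B_{1/2}$ is convex, the lemma follows with $C_1=4L_0+4$.

Suppose the claim fails. Then $v(x)-v(y)-\Psi(x,y)$ has a positive maximum at some $(\bar x,\bar y)$. Positivity forces $\bar x\ne\bar y$ and $\Psi(\bar x,\bar y)<2$, so both points lie in the open ball $B_{1/2}(z)$. Put $t=|\bar x-\bar y|$ and $e=(\bar x-\bar y)/t$. The theorem on sums, with $\eta=1$, gives $(p,X)\in\bar J^{2,+}v(\bar x)$ and $(q,Y)\in\bar J^{2,-}v(\bar y)$, where

$$p=L\psi'(t)e+16(\bar x-z),\qquad q=L\psi'(t)e-16(\bar y-z).$$

Both $|p|$ and $|q|$ lie in $[L/2-8,\,L+8]$. By (6), $|p-\xi|>1$ and $|q-\xi|>1$. Hence

$$G(X)-G(Y)\ge-2.$$

For any unit vector $\nu$, the second derivative of $\Psi$ along $(\nu,\nu)$ is $32$. Along $(e,-e)$ it is $32-2L$. The matrix inequality therefore gives $X-Y\le34I$ and $(X-Y)e\cdot e\le34-2L$. By (3),

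$$G(X)-G(Y)\le34\Lambda-\lambda(2L-34)\le68\Lambda-2\lambda L_0=-4,$$

a contradiction. ∎

**Lemma 3.** *Let $v_k$ be $\varepsilon_k$-solutions, with $\varepsilon_k\to0$, that converge locally uniformly to $v$ in an open set $U$. Then $G(D^2v)=0$ in $U$ in the viscosity sense, for some elliptic $G$.*

Here it suffices that each compact subset of $U$ lie in the domain of $v_k$ for large $k$.

*Proof.* Let $G_k$ and $\xi_k$ be the operator and vector of $v_k$. By Arzelà–Ascoli, we may assume that $G_k$ converges to an elliptic $G$. We show that $v$ is a supersolution. The subsolution property follows by considering $-v_k$.

Suppose $v$ is not a supersolution. Then there is a quadratic polynomial $P$, with Hessian $M$, such that $G(M)>0$ and $v-P$ has a strict local minimum at some $x_0$. Since $G(M)>G(0)$, there are $\mu>0$ and a unit vector $e$ with $Me=\mu e$. The affine function

$$g_k(x)=\mu^{-1}\,e\cdot\big(DP(x)-\xi_k\big)$$

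has gradient $e$, so $|g_k|$ is $1$-Lipschitz. Up to additive constants, the functions $v_k-P-2\varepsilon_k|g_k|$ therefore converge to $v-P$ uniformly near $x_0$. So for large $k$ they have a local minimum at some point $x_k$.

Choose $s_k\in\{1,-1\}$ with $s_kg_k(x_k)\ge0$, and set $\varphi_k=P+2\varepsilon_ks_kg_k$. Since $s_kg_k\le|g_k|$, with equality at $x_k$, the function $v_k-\varphi_k$ also has a local minimum at $x_k$. Moreover $D^2\varphi_k=M$, and

$$|D\varphi_k(x_k)-\xi_k|\ge s_ke\cdot\big(D\varphi_k(x_k)-\xi_k\big)=\mu s_kg_k(x_k)+2\varepsilon_k>\varepsilon_k.$$

Hence $G_k(M)\le\varepsilon_k$. Letting $k\to\infty$ gives $G(M)\le0$, a contradiction. ∎

## 4. Proof of Theorem 1

Fix $d,\lambda,\Lambda,\sigma,N,K$. Let $\mathcal U$ be the set of all $u$ that satisfy the hypotheses for some $F$ and $f$. By (5), each $u\in\mathcal U$ is a $(1+K/\sigma(1))$-solution in $B_1$. Lemma 2 gives

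$$\operatorname{Lip}(u;B_{1/2})\le L_*:=C_1\big(N+1+K/\sigma(1)\big).$$

For a Lipschitz function $v$ on a ball $B$, and for $0<r\le\frac14$, define

$$E(v;B)=\min_{p\in\mathbb R^d}\operatorname{Lip}(v-p\cdot x;B),\qquad m(r)=\sup_{u\in\mathcal U,\ x_0\in B_{1/4}}E\big(u;B_r(x_0)\big).$$

The function $m$ is nondecreasing, is at most $L_*$, and depends only on the fixed data.

**Step 1: $m(r)\to0$ as $r\to0$.** Otherwise there are $u_k\in\mathcal U$, $x_k\in B_{1/4}$ and $r_k\to0$ with $E(u_k;B_{r_k}(x_k))\ge c>0$. Set

$$v_k(x)=\frac{u_k(x_k+2r_kx)-u_k(x_k)}{2r_k}.$$

These functions vanish at $0$ and are $L_*$-Lipschitz on $B_{1/(8r_k)}$. Since $\varepsilon\sigma(\varepsilon)>0$ for every $\varepsilon>0$, (5) shows that they are $\varepsilon_k$-solutions for some $\varepsilon_k\to0$.

A subsequence converges locally uniformly to a Lipschitz function $\ell$ on $\mathbb R^d$. By Lemma 3 and the Liouville theorem, $\ell$ is affine. By (a), we may apply Lemma 2 to $v_k-\ell$, and we obtain

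$$c\le E(v_k;B_{1/2})\le\operatorname{Lip}(v_k-\ell;B_{1/2})\le C_1\Big(\sup_{B_1}|v_k-\ell|+\varepsilon_k\Big)\longrightarrow0.$$

This is a contradiction.

**Step 2: conclusion.** Fix $u\in\mathcal U$ and $x_0\in B_{1/4}$. Choose $p_r$ with $\operatorname{Lip}(u-p_r\cdot x;B_r(x_0))\le m(r)$. For $s<r$, restricting to $B_s(x_0)$ gives $|p_r-p_s|\le m(r)+m(s)$. Hence $p_r$ converges to some $p$ as $r\to0$, with $|p_r-p|\le m(r)$. Thus

$$|u(x)-u(x_0)-p\cdot(x-x_0)|\le2m(r)\,|x-x_0|\qquad\text{in }B_r(x_0).$$

So $u$ is differentiable at every $x_0\in B_{1/4}$.

If $y\in B_{1/4}\cap B_r(x_0)$, both $Du(y)$ and $Du(x_0)$ are within $m(r)$ of $p_r$. This proves the estimate, with $\omega(t)=2m(2t)$ for $t\le\frac18$ and $\omega(t)=2L_*$ for $t>\frac18$.

Finally, apply this result to $u(x_0+rx)/r$ for each ball with $\overline{B_r(x_0)}\subset B_1$. It gives $u\in C^1(B_1)$, even when $u$ is not assumed bounded on all of $B_1$. ∎

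**Remark.** The equation was used only through (5). The theorem therefore also holds for $a(x,Du)F(D^2u)=f$ whenever $a(x,p)\ge\sigma(|p|)$. This covers the double-phase equations of [AN], again with no Dini condition.

## 5. The Liouville theorem without Krylov–Safonov theory

The following proof uses only Lemma 2, the theorem on sums, Rademacher's theorem and a radial barrier. With it, the theorem on sums is the only result from PDE theory on which Theorem 1 depends.

Let $v$ be a globally Lipschitz solution of $G(D^2v)=0$ in $\mathbb R^d$. All rescalings of $v$ are $\varepsilon$-solutions for every $\varepsilon>0$.

**Step 1: a ball on which the slope is small.** Along some sequence $R\to\infty$, the functions $v_R(x)=v(Rx)/R$ converge locally uniformly to a Lipschitz function $w$. From now on $R$ belongs to this sequence. By Rademacher's theorem, $w$ is differentiable at some $z\ne0$. After subtracting a linear function from $v$, we may assume $Dw(z)=0$.

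We show that $v$ is then constant. Suppose instead that $L:=\operatorname{Lip}(v;\mathbb R^d)>0$. Choose $0<\delta<|z|$ so small that

$$\frac{C_1}{4\delta}\sup_{B_{4\delta}(z)}|w-w(z)|<\frac L2.$$

Lemma 2, applied to $\big(v_R(z+4\delta x)-w(z)\big)/(4\delta)$, gives $\operatorname{Lip}(v_R;B_{2\delta}(z))\le L/2$ for large $R$.

**Step 2: a barrier.** Fix $h\in\mathbb R^d\setminus\{0\}$ and put

$$g_R(x)=\frac{v(Rx+h)-v(Rx)}{|h|},\qquad\zeta(x)=\frac L2\Big(\frac{\delta}{|x-z|}\Big)^{\beta},\qquad\beta=\frac\Lambda\lambda.$$

Then $g_R\le L$ everywhere. For large $R$, Step 1 gives $g_R\le L/2$ on $\overline{B_\delta(z)}$. We claim that for such $R$,

$$g_R+\zeta\le L\qquad\text{in }\{|x-z|\ge\delta\}. \tag{7}$$

The inequality holds on $\partial B_\delta(z)$, and $\zeta\to0$ at infinity. So if (7) fails, $g_R+\zeta$ has a local maximum at some $x_0$ with $|x_0-z|>\delta$. For some $\kappa>0$, the matrix $D^2\zeta(x_0)$ has the eigenvalue $(\beta+1)\kappa$ in the radial direction and $-\kappa$ in all orthogonal directions.

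The functions $w_1(x)=v(Rx+h)/|h|$ and $w_2(x)=v(Rx)/|h|$ solve the same elliptic equation $H(D^2w_i)=0$. For large $j$, the function

$$w_1(x)-w_2(y)+\zeta(x)-|x-x_0|^4-j|x-y|^2$$

has a local maximum at a point that tends to $(x_0,x_0)$ as $j\to\infty$. Apply the theorem on sums with $\eta=1/j$, and test the matrix inequality on vectors $(\nu,\nu)$. We obtain $X_j,Y_j$ with

$$H(X_j)\ge0\ge H(Y_j),\qquad X_j-Y_j\le-D^2\zeta(x_0)+o(1)I.$$

By (3),

$$0\le H(X_j)-H(Y_j)\le\Lambda\kappa-\lambda(\beta+1)\kappa+o(1)=-\lambda\kappa+o(1).$$

This contradiction proves (7).

**Step 3: conclusion.** Fix $y\in\mathbb R^d$. Evaluate (7) at $x=y/R$ and let $R\to\infty$, which is allowed because $|z|>\delta$. We get

$$\frac{v(y+h)-v(y)}{|h|}\le L-\zeta(0).$$

The number $\zeta(0)>0$ does not depend on $y$ or $h$. This contradicts the definition of $L$. ∎

## 6. An explicit modulus

Lemmas 2 and 3, together with (4), also give a rate. Assume $K>0$ and set

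$$\rho(r)=\inf\{t>0:\ t\sigma(t)\ge Kr\}.$$

This function is positive and nondecreasing, and it tends to $0$ as $r\to0$.

**Theorem 4.** *Let $u$ be as in Theorem 1, and let $0<\alpha<\alpha_0$, with $\alpha_0$ as in (4). There is $C=C(d,\lambda,\Lambda,\alpha)$ such that, for $x,y\in B_{1/4}$ and $r=|x-y|>0$,*

$$|Du(x)-Du(y)|\le C\,r^\alpha\Big(N+\sup_{r\le s\le1}\frac{\rho(s)}{s^\alpha}\Big).$$

*Proof.* Fix $\theta\in(0,\frac14)$ with $C_0C_1(2\theta)^{\alpha_0}<\theta^\alpha$. We claim that there is $C_2=C_2(d,\lambda,\Lambda,\alpha)$ such that every Lipschitz $\varepsilon$-solution $v$ in $B_1$ satisfies

$$E(v;B_\theta)\le\max\{\theta^\alpha E(v;B_1),\ C_2\varepsilon\}. \tag{8}$$

If not, there are $\varepsilon_k$-solutions $v_k$ that violate (8) with $C_2=k$. By (a) and (b), we may assume $v_k(0)=0$ and $\operatorname{Lip}(v_k;B_1)=E(v_k;B_1)=1$. Then $\varepsilon_k<1/k$ and $E(v_k;B_\theta)>\theta^\alpha$.

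A subsequence converges uniformly to some $v$ with $|v|\le1$. By Lemma 3 and (4), there is an affine $\ell$ with $|v-\ell|\le C_0(2\theta)^{1+\alpha_0}$ on $B_{2\theta}$. By (a), (c) and Lemma 2,

$$\theta^\alpha<E(v_k;B_\theta)\le C_1\Big(\frac1{2\theta}\sup_{B_{2\theta}}|v_k-\ell|+\varepsilon_k\Big)\le C_0C_1(2\theta)^{\alpha_0}+o(1).$$

This contradicts the choice of $\theta$ and proves (8).

Fix $x\in B_{1/4}$. Put $r_j=\theta^j/4$ and $a_j=r_j^{-\alpha}E(u;B_{r_j}(x))$. By (5), the rescaling of $u$ at scale $s$ is a $2\rho(s)$-solution. Hence Lemma 2 and (8) give

$$a_0\le4C_1\big(N+2\rho(1)\big),\qquad a_{j+1}\le\max\Big\{a_j,\ \frac{2C_2}{\theta^{\alpha}}\,\frac{\rho(r_j)}{r_j^{\alpha}}\Big\}.$$

If $r_{j+1}\le r<r_j$, then $|Du(x)-Du(y)|\le2r_j^\alpha a_j\le2\theta^{-\alpha}r^\alpha a_j$, and the result follows. If $r\ge\frac14$, it follows from $\operatorname{Lip}(u;B_{1/2})\le C_1(N+2\rho(1))$. ∎

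**Optimality.** Suppose $\sigma$ is continuous and $\sigma(0)=0$. Define $g$ and $u$ by

$$\int_0^{g(t)}\sigma(|s|)\,ds=Kt,\qquad u(x)=\int_0^{x_1}g(t)\,dt.$$

Then $\sigma(|Du|)\Delta u=K$ holds classically where $x_1\ne0$. On $\{x_1=0\}$, no $C^2$ function touches $u$ from above, because $g(t)/t\to\infty$ as $t\to0$. Any $C^2$ function touching from below there has zero gradient. So $u$ is a viscosity solution. Since $g(r)\sigma(g(r))\ge Kr$, we have

$$|Du(re_1)-Du(0)|=g(r)\ge\rho(r).$$

If $\rho(s)/s^\alpha$ is nonincreasing on $(0,1]$ up to a constant factor, Theorem 4 gives a constant multiple of $\rho$ as a modulus. The example shows that this is optimal up to the constant.

**Examples.** For $\sigma(t)=t^\gamma$, Theorem 4 gives the Hölder exponent $\min\{\alpha,1/(1+\gamma)\}$ for $Du$, as in [ART].

For $\sigma(t)=e^{1-1/t}$, we have $\sigma^{-1}(s)=1/\log(e/s)$, so (2) fails. Here $\rho(r)$ is comparable to $1/\log(e/r)$. Theorem 4 gives the optimal estimate

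$$|Du(x)-Du(y)|\le\frac{C}{\log(e/|x-y|)}\qquad\text{for distinct }x,y\in B_{1/4},$$

with $C=C(d,\lambda,\Lambda,N,K)$.
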